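\documentclass{amsart}
\usepackage{amssymb, mathrsfs}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BN}{\mathbb{B}_n}
\newcommand{\SN}{\mathbb{S}_n}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\tD}{\widetilde{\Delta}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Sharp weighted inequalities on the unit ball]
{Sharp converse weighted inequalities for area integrals and sharp bounds for Volterra integral operators on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

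\subjclass[2020]{32A35; 32A37; 32A50; 42B25; 47B38.}
\keywords{M-harmonic function; Hardy space; Muckenhoupt weight; area integral; Volterra integral operator.}

\begin{abstract}
We show that the admissible maximal function and the Lusin area integral of an M-harmonic function on the complex unit ball control each other in $L^p_\omega$, $0<p<\infty$, up to the square root of the $A_\infty$ constant of $\omega$. This lowers the exponent in the converse inequality of Pang, Wang, Xu and Zhang from $\max\{1,1/(2p-2)\}$ to the optimal value $1/2$, for every aperture larger than one and with only the real radial derivative. We also find the optimal exponents in the area integral characterization of weighted Hardy spaces. Finally, we answer a question of the same authors by proving that the optimal bound for Volterra integral operators is linear in the $A_p$ constant for all $1<p<\infty$.
\end{abstract}

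\maketitle

\section{Introduction}
The subject of this paper is the exact dependence on the weight in norm inequalities for area integrals on the unit ball $\BN$ of $\mathbb{C}^n$. Weighted estimates for the Lusin area integral begin with Segovia and Wheeden \cite{SW} in the disc and with Gundy and Wheeden \cite{GW} in the half-space. On Euclidean spaces their quantitative forms are well understood. The sharp upper bound is due to Lerner \cite{Ler}. The converse bound rests on the exponential square theorem of Chang, Wilson and Wolff \cite{CWW}; see Wilson's book \cite{W}. For harmonic functions, good-$\lambda$ inequalities with Gaussian decay were proved by Murai and Uchiyama \cite{MU} and by Ba\~nuelos and Moore \cite{BM}. On $\BN$, the unweighted theory can be found in \cite{AB,BBG}, and a weighted $L^2$ estimate was obtained by Petermichl and Wick \cite{PW}. The strongest weighted results on $\BN$ that we know of are those of Pang, Wang, Xu and Zhang \cite{PWXZ}.

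We need some notation to state them. Let $dv$ and $d\sigma$ be the normalized measures on $\BN$ and $\SN=\partial\BN$, and put $d\lambda_n=(1-|z|^2)^{-n-1}dv$. We write $\langle f\rangle_E$ for the $\sigma$-average of $f$ over $E$. A weight is a positive integrable function $\omega$ on $\SN$, and $L^p_\omega=L^p(\omega\,d\sigma)$. For $1<p<\infty$ set
$$[\omega]_{A_p}=\sup_B\,\langle\omega\rangle_B\langle\omega^{-1/(p-1)}\rangle_B^{p-1},\qquad
[\omega]_\infty=\sup_B\frac{1}{\omega(2B)}\int_BM(\omega\chi_B)\,d\sigma.$$
Here $B$ runs over the nonisotropic balls of $\SN$, and $M$ is the centered Hardy--Littlewood maximal operator. The second quantity is the weak $A_\infty$ constant of \cite{AHT}. It is at most the usual Fujii--Wilson constant, and $1\le[\omega]_\infty\le C[\omega]_{A_p}$ for every $p$.

For $\alpha>1/2$ and $\zeta\in\SN$, let
$$D_\alpha(\zeta)=\{z\in\BN:|1-\langle z,\zeta\rangle|<\alpha(1-|z|^2)\},\qquad N_\alpha u(\zeta)=\sup_{D_\alpha(\zeta)}|u|.$$
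Let $R=\sum z_j\partial/\partial z_j$ and $\overline R=\sum\overline z_j\partial/\partial\overline z_j$. Their sum $\RR=R+\overline R$ is the real radial derivative $r\,\partial/\partial r$. With $\tn$ the Bergman gradient and $X\in\{R,\overline R,\RR\}$, the area integrals are
$$S^{\tn}_\alpha u(\zeta)^2=\int_{D_\alpha(\zeta)}|\tn u|^2d\lambda_n,\qquad
S^X_\alpha u(\zeta)^2=\int_{D_\alpha(\zeta)}(1-|z|^2)^2|Xu|^2d\lambda_n.$$
They satisfy
\begin{equation}\label{order}
S^{\RR}_\alpha u\le S^R_\alpha u+S^{\overline R}_\alpha u\le CS^{\tn}_\alpha u.
\end{equation}
A function is M-harmonic if it is annihilated by the Laplace--Beltrami operator of the Bergman metric. Holomorphic functions and Poisson--Szeg\H{o} integrals $P[f]$ are examples. The main theorem of \cite{PWXZ} is the following.

\medskip
\noindent\textbf{Theorem A.} Let $1<p<\infty$, $\omega\in A_p$ and $f\in L^p_\omega$. For $\alpha>1/2$ and $X\in\{R,\overline R\}$,
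$$\|S^X_\alpha(P[f])\|_{L^p_\omega}\le C[\omega]_{A_p}^{\max\{1/2,1/(p-1)\}}\|f\|_{L^p_\omega}.$$
If $\alpha>1$ and $P[f](0)=0$, then, with $\vartheta(p)=\max\{1,1/(2p-2)\}$,
$$\|f\|_{L^p_\omega}\le C[\omega]_{A_p}^{\vartheta(p)}\sum_{X\in\{R,\overline R\}}\|S^X_\alpha(P[f])\|_{L^p_\omega}.$$

\medskip
The first exponent agrees with the sharp Euclidean one. The second comes from duality and is never below $1$. Our first main result shows that its correct value is $1/2$. Throughout, an exponent is called optimal if the inequality fails for every smaller one.

\begin{theorem}\label{Main1}
Let $0<p<\infty$, $1<\beta<\alpha<\gamma$ and $[\omega]_\infty<\infty$. Let $u$ be M-harmonic on $\BN$.
\begin{description}
\item[(i)] We have
$$\|S^{\tn}_\alpha u\|_{L^p_\omega}\le C[\omega]_\infty^{1/2}\|N_\gamma u\|_{L^p_\omega}.$$
\item[(ii)] If $u(0)=0$, then
$$\|N_\beta u\|_{L^p_\omega}\le C[\omega]_\infty^{1/2}\|S^{\RR}_\alpha u\|_{L^p_\omega}.$$
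\end{description}
The constants depend only on $n$, $p$ and the apertures. Both exponents are optimal for every $n$ and $p$, even if $[\omega]_\infty$ is replaced by $[\omega]_{A_q}$ for some $1<q<\infty$.
\end{theorem}

\begin{corollary}\label{Mcor}
Let $0<p<\infty$, $1<q<\infty$, $\omega\in A_q$ and $\alpha>1$. For any $f\in L^1$ with $P[f](0)=0$,
$$\|f\|_{L^p_\omega}\le C[\omega]_{A_q}^{1/2}\|S^{\RR}_\alpha(P[f])\|_{L^p_\omega},$$
where $C$ depends only on $\alpha$, $n$ and $p$. The exponent is optimal, and it remains so if $S_\alpha^{\RR}$ is replaced by either of the larger quantities in \eqref{order}.
\end{corollary}

Thus the converse inequality of Theorem A holds with the optimal exponent, for all $p>0$, for all weak $A_\infty$ weights, with a maximal function on the left, and with a single derivative on the right. For $n=1$ and the full gradient, the inequalities of Theorem \ref{Main1} follow in essence from \cite{BM,MU}.

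The main difficulty is that $\alpha$ is prescribed. Enlarging the aperture costs a further power of the weight constant, and this is a real obstruction. Indeed, Li and Wu \cite{LW} recently found Euclidean area functions with smooth kernels whose converse $L^p$ constants grow like $p$, rather than $\sqrt p$, at small apertures. In the half-space the obstruction is avoided by a convolution reproducing formula with small support \cite{CWW}. On $\BN$ we use instead the equation itself, together with an antisymmetrization of zonal kernels. The outcome is the following pointwise statement, which is modelled on the martingale approximations of \cite{BKM,CWW}. The dyadic partitions $\DD^\tau_k$ of $\SN$, $1\le\tau\le\mathscr K$, and the layers $A_k$ of $\BN$ are defined in Subsection \ref{dyadic}.

\begin{lemma}\label{Mart}
Let $1<\beta<\alpha$. There are $m\in\mathbb N$ and $C>0$, depending only on $n,\alpha,\beta$, with the following property. For each M-harmonic $u$ and each $\tau$, there are a martingale $(Y^\tau_k)_{k\ge0}$ with respect to $(\DD^\tau_{k+m})_{k\ge0}$ and $\DD^\tau_{k+m}$-measurable functions $q^\tau_k\ge|Y^\tau_{k+1}-Y^\tau_k|$ such that
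$$\Big(\sum_{k}q_k^\tau(\zeta)^2\Big)^{1/2}\le CS^{\RR}_\alpha u(\zeta),\qquad
\Big|u(z)-u(0)-\sum_\tau Y^\tau_l(\zeta)\Big|\le CS^{\RR}_\alpha u(\zeta)$$
for all $\zeta\in\SN$, $l\ge0$ and $z\in D_\beta(\zeta)\cap A_l$.
\end{lemma}

Our second result concerns the weighted Hardy space $H^p_\omega$ of holomorphic functions with
$$\|f\|_{H^p_\omega}^p=\sup_{0<r<1}\int_{\SN}|f(r\zeta)|^p\omega(\zeta)\,d\sigma(\zeta)<\infty.$$
For these functions the first exponent of Theorem A can also be lowered, when $p<3$.

\begin{theorem}\label{Main2}
Let $1<p<\infty$ and $\omega\in A_p$.
\begin{description}
\item[(i)] Let $\alpha>1/2$. For any $f\in H^p_\omega$,
$$\|S^R_\alpha f\|_{L^p_\omega}\le C[\omega]_{A_p}^{\max\{1/2,1/p\}}\|f\|_{H^p_\omega}.$$
\item[(ii)] Let $\alpha>1$. For any holomorphic $f$ with $f(0)=0$,
$$\|f\|_{H^p_\omega}\le C[\omega]_{A_p}^{1/2}\|S^R_\alpha f\|_{L^p_\omega}.$$
\end{description}
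The constants depend only on $\alpha$, $n$ and $p$. Both exponents are optimal for every $n$ and $p$.
\end{theorem}

Our last result is about the Volterra integral operator
$$J_gf(z)=\int_0^1f(tz)Rg(tz)\frac{dt}{t}.$$
Its behavior without weights was determined by Pau \cite{P}.

\medskip
\noindent\textbf{Theorem B.} Let $0<p<\infty$ and let $g$ be holomorphic. Then $J_g$ is bounded on $H^p$ if and only if $g\in BMOA$, and in that case its norm is at most $C_{n,p}\|g\|_{\mathrm{BMO}}$.

\medskip
In \cite[Theorem 1.5]{PWXZ} a bound for $J_g$ on $H^p_\omega$ is stated with the exponent
$$\varphi(p)=\frac{\vartheta(p)}{p-1}+\max\Big\{\frac12,\frac1{p-1}\Big\},$$
and the authors ask whether it is optimal. The optimal exponent turns out not to depend on $p$.

\begin{theorem}\label{Main3}
Let $1<p<\infty$, $\omega\in A_p$ and $g\in BMOA$. For any $f\in H^p_\omega$,
$$\|J_gf\|_{H^p_\omega}\le C\|g\|_{\mathrm{BMO}}[\omega]_{A_p}\|f\|_{H^p_\omega},$$
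where $C$ depends only on $n$ and $p$. The exponent $1$ is optimal for every $n$ and $p$, already for $g(z)=-\log(1-z_1)$.
\end{theorem}

The comparison with \cite{PWXZ} (in the version dated December 2, 2024) requires a comment. Theorem 1.4 (ii) and Theorem 1.5 there are printed with the exponents $\vartheta(p)/(p-1)$ and $\varphi(p)$. For $p<3$ these are larger than our exponents $1/2$ and $1$. For $p>3$ they are smaller, so by our examples those two statements do not hold in that range. The reason is that two exponents are multiplied, instead of added, at the end of the proof of \cite[Theorem 1.4 (ii)]{PWXZ}. That proof gives $\vartheta(p)+1/(p-1)$, which leads to an exponent larger than $3/2$ for $J_g$. Theorem A is not affected.

Combining the two halves of Theorem \ref{Main2} loses too much when $p<2$, so we do not estimate $J_gf$ through its area integral. We dominate both $S^R_\alpha f$ and the radial maximal function of $J_gf$ by sparse sums built from averages of $|f|^{1/2}$, using the principle of Lerner, Lorist and Ombrosi \cite{LLO}. Related sparse bounds for real-variable Hardy spaces, normed by maximal functions, are due to Conde Alonso, Lorist and Rey \cite{CLR} and to Di Plinio \cite{DP}.

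Section \ref{pre} collects the geometric facts and two real-variable lemmas. In Section \ref{bergra} we control the Bergman gradient by $\RR u$. Section \ref{secmart} contains the proof of Lemma \ref{Mart}. The good-$\lambda$ inequalities are proved in Section \ref{secgood} and the sparse bounds in Section \ref{secsparse}. In Section \ref{secproofs} we deduce the main results and give the examples.

\section{Preliminaries}\label{pre}
\subsection{Notation}
The symbols $\lesssim$ and $\asymp$ and the letters $c,C$ stand for constants that may depend on $n$, $p$ and the apertures, but not on the weight or the functions. We write $D^j$ for Euclidean derivatives of order $j$, and $u_r(\zeta)=u(r\zeta)$. Standard facts about $\BN$ are taken from \cite{R,Z}.

\subsection{Nonisotropic metric on $\SN$}
The function $d(z,w)=|1-\langle z,w\rangle|^{1/2}$ satisfies the triangle inequality on $\overline{\BN}$ and is a metric on $\SN$. Its balls satisfy $\sigma(B(\zeta,h))\asymp\min\{h,1\}^{2n}$, and $|\zeta-\xi|\le\sqrt2\,d(\zeta,\xi)$ on $\SN$. Since $1-r\le d(r\xi,\zeta)^2\le1-r+d(\xi,\zeta)^2$, we have
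\begin{equation}\label{cone}
d(\xi,\zeta)^2<\big(\alpha(1+r)-1\big)(1-r)\ \Longrightarrow\ r\xi\in D_\alpha(\zeta)\ \Longrightarrow\ d(\xi,\zeta)^2\lesssim1-r,
\end{equation}
the second implication being the triangle inequality. Polar coordinates then give
\begin{equation}\label{vol}
\lambda_n(\{z\in D_\alpha(\zeta):h\le1-|z|\le2h\})\lesssim1,
\end{equation}
with $\asymp$ in place of $\lesssim$ for small $h$. The set $D_\alpha(\zeta)$ is convex, being a sublevel set of $|1-\langle z,\zeta\rangle|+\alpha|z|^2$. For $\alpha>1$ it contains $r\zeta$ for all $0\le r<1$.

\subsection{Dyadic systems}\label{dyadic}
By Hyt\"onen and Kairema \cite[Theorems 2.2 and 4.1]{HK}, after relabelling the generations, there are $0<\delta\le1/2$, $0<c_0<1<C_0$ and $\mathscr K\in\mathbb N$, depending only on $n$, and finite Borel partitions $\DD^\tau_k$ of $\SN$ ($k\ge0$, $1\le\tau\le\mathscr K$) such that:
\begin{itemize}
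\item[(a)] $\DD^\tau_0=\{\SN\}$, and $\DD^\tau_{k+1}$ refines $\DD^\tau_k$;
\item[(b)] each $Q\in\DD^\tau_k$ has a center $\zeta_Q$ with $B(\zeta_Q,c_0\delta^k)\subset Q\subset B_Q:=B(\zeta_Q,C_0\delta^k)$;
\item[(c)] each ball of radius $c_0\delta^k$ lies in a cube of $\DD^\tau_k$ for some $\tau$.
\end{itemize}
We put $\DD_k=\DD^1_k$ and $\DD=\bigcup_k\DD_k$. A cube is always considered together with its generation, and $I\subset Q$ means that $I$ is $Q$ or one of its descendants. Set
$$r_k=1-\delta^{2k},\qquad A_k=\{z:r_k\le|z|\le r_{k+1}\},\qquad k\ge0.$$
For $I\in\DD_k$ let $W^\alpha_I=A_k\cap\bigcup_{\zeta\in I}D_\alpha(\zeta)$. On this set $d(z,\zeta_I)\lesssim\delta^k$. Hence the sets $W_I^\alpha$ have bounded overlap, and there is $\alpha^*=\alpha^*(\alpha,n)$ such that $W^\alpha_I\subset D_{\alpha^*}(\zeta)$ for all $\zeta\in I$.

The \emph{Whitney cubes} of an open set $\Omega\subset\SN$ are the maximal $Q\in\DD$ with $3B_Q\subset\Omega$. They partition $\Omega$. If $\Omega=\SN$, the only one is $\SN$. Otherwise each has generation $j\ge1$, and maximality gives a point $\zeta'$ with
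\begin{equation}\label{whit}
\zeta'\notin\Omega,\qquad d(\zeta,\zeta')<4C_0\delta^{j-1}\quad\text{for all }\zeta\in Q.
\end{equation}
Thus the distance to $\SN\setminus\Omega$ is comparable to $\delta^j$ on $2B_Q$, and the balls $2B_Q$ have bounded overlap.

\subsection{Weights and weighted Hardy spaces}
Let $\omega\in A_q$. The $A_q$ condition passes from balls to cubes by (b), and $\langle\omega^{-1/(q-1)}\rangle_E^{1-q}\le\langle\omega^{1/2}\rangle_E^2$ by Jensen's inequality. Therefore
\begin{equation}\label{rev}
\langle\omega\rangle_E\le C[\omega]_{A_q}\langle\omega^{1/2}\rangle_E^2
\end{equation}
if $E$ is a ball (with $C=1$) or a cube (with $C=C_{n,q}$). Separating small and large radii, we find on any ball $B$ that $M(\omega\chi_B)\lesssim\langle\omega\rangle_B+[\omega]_{A_q}M(\omega^{1/2}\chi_{2B})^2$. As $M$ is bounded on $L^2$,
\begin{equation}\label{infty}
[\omega]_\infty\le C_n[\omega]_{A_q}.
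\end{equation}

If $\omega\in A_p$, then $H^p_\omega\subset H^1$ by H\"older's inequality. So $f\in H^p_\omega$ has boundary values $f_*$, and $\|f_*\|_{L^p_\omega}\le\|f\|_{H^p_\omega}$ by Fatou's lemma. We also need the unweighted maximal and area theorems (\cite[Section 5.6]{R} and \cite{AB}): for $F\in H^{1/2}$ and any aperture $\gamma$,
\begin{equation}\label{unw}
\|N_\gamma F\|_{L^{1/2}}+\|S^R_\gamma F\|_{L^{1/2}}\lesssim\|F\|_{H^{1/2}}=\|F_*\|_{L^{1/2}}.
\end{equation}

\subsection{Two real-variable lemmas}
The ideas in this subsection are known; see \cite{W} for the first lemma and \cite{LLO} for the second. We prove the forms that we use.

\begin{definition}
A pair $(F,G)$ of measurable functions $\SN\to[0,\infty]$ is \emph{subgaussian} if $F$ is lower semicontinuous and
\begin{equation}\label{subg}
\sigma(Q\cap\{F>2t,\ G\le\epsilon t\})\le Ce^{-c/\epsilon^2}\sigma(Q)
\end{equation}
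for all $t>0$, all $0<\epsilon\le c$ and all Whitney cubes $Q$ of $\{F>t\}$.
\end{definition}

\begin{lemma}\label{GL}
If $(F,G)$ is subgaussian, then $\|F\|_{L^p_\omega}\lesssim[\omega]_\infty^{1/2}\|G\|_{L^p_\omega}$ for $0<p<\infty$.
\end{lemma}

\begin{proof}
Let $E\subset Q\in\DD$ with $\sigma(E)\le e^{-L}\sigma(Q)$, $L>0$. For $s>\langle\omega\rangle_Q$, let $O_s$ be the union of the maximal subcubes of $Q$ on which the average of $\omega$ exceeds $s$. Then $\omega\le s$ a.e.\ on $Q\setminus O_s$ and $\omega(O_s)\lesssim s\sigma(O_s)$, so $\omega(E)/s\le\sigma(E)+C\sigma(O_s)$. Also $M(\omega\chi_{B_Q})\gtrsim s$ on $O_s$. Integration over $\langle\omega\rangle_Q<s<e^L\langle\omega\rangle_Q$ gives
$$L\,\omega(E)\le\omega(Q)+C\int_QM(\omega\chi_{B_Q})\,d\sigma\lesssim[\omega]_\infty\,\omega(2B_Q).$$
Apply this to the sets in \eqref{subg} and sum over the Whitney cubes. For $\epsilon$ below a fixed constant we get
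$$\omega(\{F>2t\})\le C\epsilon^2[\omega]_\infty\,\omega(\{F>t\})+\omega(\{G>\epsilon t\}).$$
Choose $\epsilon\asymp[\omega]_\infty^{-1/2}$ with $C\epsilon^2[\omega]_\infty\le2^{-p-1}$, and integrate against $t^{p-1}dt$ over $(0,t_0)$. The first term on the right is finite because $\omega(\SN)<\infty$, so it can be absorbed. Now let $t_0\to\infty$.
\end{proof}

A family $\mathcal S\subset\DD$ is \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $\sigma(Q)\le2\sigma(E_Q)$.

\begin{lemma}\label{SP}
Let numbers $\Phi(I,Q)\ge0$ be given for $I\subset Q$ in $\DD$, with $\Phi(I,Q)\le\Phi(I,I')+\Phi(I',Q)$ whenever $I\subset I'\subset Q$. Put $\Phi_Q(\zeta)=\sup_{\zeta\in I\subset Q}\Phi(I,Q)$. If $s>0$ and $\langle\Phi_Q^s\rangle_Q^{1/s}\le\mu_Q<\infty$ for all $Q$, then there is a sparse family $\mathcal S$ with
$$\Phi_{\SN}\le C_{n,s}\sum_{Q\in\mathcal S}\mu_Q\chi_Q\quad\text{a.e.}$$
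\end{lemma}

\begin{proof}
Fix $Q$, and call $I\subset Q$ bad if $\Phi(I,Q)>C\mu_Q$. The union of the bad cubes has measure at most $C^{-s}\sigma(Q)$; in particular $Q$ is not bad if $C>1$. Let $Q_i$ be the maximal cubes among the parents of bad cubes. Each has a bad child of comparable measure, so $\sum\sigma(Q_i)\le\sigma(Q)/2$ if $C$ is large. Every bad cube is a strict descendant of some $Q_i$. Hence no $Q_i$ is bad, and $\Phi_Q\le C\mu_Q+\sum_i\Phi_{Q_i}\chi_{Q_i}$ on $Q$. Start from $\SN$ and iterate. The selected cubes form a sparse family, and almost every point lies in finitely many of them.
\end{proof}

\section{Bergman gradient and radial derivative on $\BN$}\label{bergra}
We use the normalizations
\begin{gather}
\tD=\frac{4(1-|z|^2)}{n+1}\mathcal L,\qquad\mathcal L=\sum_j\frac{\partial^2}{\partial z_j\partial\overline z_j}-R\overline R,\notag\\
|\tn u|^2=\frac{2(1-|z|^2)}{n+1}\big(|\partial u|^2-|Ru|^2+|\overline\partial u|^2-|\overline Ru|^2\big),\label{grad}
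\end{gather}
where $\partial u=(\partial u/\partial z_j)_j$ and $\overline\partial u=(\partial u/\partial\overline z_j)_j$. The objects $\tD$, $|\tn u|$ and $\lambda_n$ are invariant under automorphisms. Let $T=i(R-\overline R)$. On $\SN$ this is the divergence-free unit vector field $\zeta\mapsto i\zeta$. Let $\nabla_H$ be the component of the spherical gradient orthogonal to $T$; it is zero if $n=1$. On the sphere of radius $r$, \eqref{grad} reads
\begin{equation}\label{polar}
|\tn u|^2=\frac{1-r^2}{(n+1)r^2}\Big[(1-r^2)\big(|\RR u|^2+|Tu|^2\big)+|\nabla_Hu_r|^2\Big].
\end{equation}

Let $\varphi_a$ be the involutive automorphism exchanging $0$ and $a$, and let $E(a,h)=\varphi_a(h\BN)$. These are the balls of the pseudohyperbolic metric, which holomorphic self-maps of $\BN$ do not increase. We have $1-|z|\asymp1-|a|$ on $E(a,3/4)$. By \eqref{grad},
\begin{equation}\label{lip}
|\tn(1-|z|^2)|\lesssim1-|z|^2,\qquad|\tn\langle z,\zeta\rangle|\lesssim(1-|z|)^{1/2}d(z,\zeta)\le d(z,\zeta)^2.
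\end{equation}
So $\log\big(d(z,\zeta)^2/(1-|z|^2)\big)$ is Lipschitz in $z$ for the Bergman metric, uniformly in $\zeta$. Consequently, for $\beta<\alpha$ there is $h_0\in(0,1/2]$ such that
\begin{equation}\label{room}
E(a,h_0)\subset D_\alpha(\zeta)\quad\text{for all }a\in D_\beta(\zeta).
\end{equation}
The operator $\mathcal L$ is uniformly elliptic on $\frac12\BN$ and has smooth coefficients. The interior estimates for M-harmonic $U$ therefore give
\begin{equation}\label{int}
\sup_{(h/2)\BN}|D^jU|\lesssim h^{-j}\sup_{h\BN}|U-U(0)|,\qquad0<h\le1/2,\quad1\le j\le3.
\end{equation}

\begin{lemma}\label{local}
Let $u$ be M-harmonic, $a\in\BN$, $0<h\le1/2$ and $0<\theta\le1$. Then
$$(1-|a|^2)|\tn\RR u(a)|\lesssim\theta\sup_{E(a,h)}|\tn u|+(\theta h^2)^{-n-1}\Big(\int_{E(a,h)}(1-|z|^2)^2|\RR u|^2d\lambda_n\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Put $U=u\circ\varphi_a$ and $V=(1-|a|^2)(\RR u)\circ\varphi_a$. By the chain rule,
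$$V=\sum_j\Big(b_j\frac{\partial U}{\partial w_j}+\overline{b_j}\frac{\partial U}{\partial\overline w_j}\Big),\qquad b_j=(1-|a|^2)(R\varphi_{a,j})\circ\varphi_a,$$
where $\varphi_{a,j}$ are the components of $\varphi_a$. By invariance, $(1-|z|^2)|R\varphi_{a,j}|\lesssim|\tn\varphi_{a,j}|\lesssim1$. So the holomorphic functions $b_j$ are bounded on $\frac34\BN$ uniformly in $a$. Cauchy's estimates and \eqref{int} give
$$\sup_{(h/2)\BN}|D^2V|\lesssim h^{-2}\sup_{h\BN}|DU|\lesssim h^{-2}\sup_{E(a,h)}|\tn u|.$$
Let $\eta=\theta h^2\le h/2$. Comparing $V$ with its first order Taylor polynomial in $L^2(\eta\BN,dv)$, we get
$$\eta^{n+1}|DV(0)|\lesssim\|V\|_{L^2(\eta\BN)}+\eta^{n+2}\sup_{\eta\BN}|D^2V|.$$
Since $|DV(0)|\asymp(1-|a|^2)|\tn\RR u(a)|$, a change of variables finishes the proof.
\end{proof}

For $\beta>1$, put $\Gamma_k(\zeta)=D_\beta(\zeta)\cap A_k$ and
\begin{equation}\label{Gk}
G_k(\zeta)=\sup_{\Gamma_k(\zeta)}|\tn u|+\sup_{z,w\in\Gamma_k(\zeta)}|u(z)-u(w)|.
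\end{equation}
Comparisons of tangential and radial area integrals through Hardy's inequality go back to \cite{AB,BBG}; see also \cite[Section 3]{PWXZ}. We need the following version.

\begin{proposition}\label{rad}
Let $1<\beta<\alpha$ and let $u$ be M-harmonic. Then for all $\zeta\in\SN$,
$$\Big(\sum_{k\ge0}G_k(\zeta)^2\Big)^{1/2}\lesssim S^{\RR}_\alpha u(\zeta).$$
\end{proposition}

\begin{proof}
We have $\partial u(z)=\int_0^1(\partial\RR u)(tz)\,dt$, and likewise for $\overline\partial$. The form $|x|^2-|\sum z_jx_j|^2$ increases when $z$ is replaced by $tz$. So \eqref{grad} and Minkowski's inequality give
\begin{equation}\label{hardy}
|\tn u(z)|\le\int_0^1\Big(\frac{1-|z|^2}{1-t^2|z|^2}\Big)^{1/2}|\tn\RR u(tz)|\,dt.
\end{equation}
Fix $0<\rho<1$ and take $h_0$ from \eqref{room}. For $0<s\le h_0$ let
$$\Omega_s=\bigcup\{E(a,s):a\in D_\beta(\zeta),\ |a|<\rho\}\subset D_\alpha(\zeta).$$
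This set is relatively compact in $\BN$. It is star-shaped about $0$, because $D_\beta(\zeta)$ is and $tE(a,s)\subset E(ta,s)$. With $\sup\emptyset=0$, define
$$x_k(s)=\sup_{\Omega_s\cap A_k}|\tn u|,\qquad y_k(s)=\sup_{\Omega_s\cap A_k}(1-|z|^2)|\tn\RR u|.$$
If $z\in A_k$ and $j\le k$, the set $\{t\in[0,1]:tz\in A_j\}$ has length $\lesssim\delta^{2j}$. Thus \eqref{hardy} gives $x_k(s)\lesssim\sum_{j\le k}\delta^{k-j}y_j(s)$, whence $\|x(s)\|_{\ell^2}\lesssim\|y(s)\|_{\ell^2}$.

Let $s+h\le h_0$. For $a\in\Omega_s\cap A_k$, the ball $E(a,h)$ lies in $\Omega_{s+h}$ and meets only layers $A_j$ with $|j-k|\le C$. By Lemma \ref{local},
$$\|x(s)\|_{\ell^2}\le C\theta\|x(s+h)\|_{\ell^2}+C(\theta h^2)^{-n-1}S^{\RR}_\alpha u(\zeta).$$
Fix $\theta$ with $C\theta\le2^{-2n-3}$ and iterate along $s=h_0(1-2^{-i})$, $i\ge1$. Since $\|x(h_0)\|_{\ell^2}<\infty$, we obtain
$$\|x(h_0/2)\|_{\ell^2}\lesssim\sum_i2^{-(2n+3)i}2^{(2n+2)i}S^{\RR}_\alpha u(\zeta)\lesssim S^{\RR}_\alpha u(\zeta).$$
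Letting $\rho\to1$ gives the required bound for the first term of \eqref{Gk}.

For the second term, assume $\zeta=(1,0,\dots,0)$ and let $z,w\in\Gamma_k(\zeta)$. By convexity, each point $y=(y_1,y')$ of the segment $[z,w]$ lies in $D_\beta(\zeta)$ and satisfies
$$\delta^{2k+2}\le1-|y|\le|1-y_1|\le2\beta\delta^{2k},\qquad|y'|^2\le2|1-y_1|.$$
Hence $|w-z|\lesssim\delta^k$ and $|\langle w-z,y\rangle|\lesssim\delta^{2k}$. The squared Bergman length of the vector $w-z$ at $y$ is a constant multiple of
$$\frac{|w-z|^2}{1-|y|^2}+\frac{|\langle w-z,y\rangle|^2}{(1-|y|^2)^2}\lesssim1.$$
Therefore $|u(z)-u(w)|\lesssim\sum_{|j-k|\le C}\sup_{\Gamma_j(\zeta)}|\tn u|$, and the proposition follows.
\end{proof}

\section{Proof of Lemma \ref{Mart}}\label{secmart}
Let $u$ be M-harmonic and $1<\beta<\alpha$. Let $m$ be the least positive integer with
\begin{equation}\label{m}
(4C_0\delta^{m-1})^2\le\beta-1,
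\end{equation}
and put $s_k=\frac12c_0\delta^{k+m}\asymp\delta^k$. By \eqref{cone},
\begin{equation}\label{inside}
r\xi\in\Gamma_k(\zeta)\quad\text{if }r_k\le r\le r_{k+1}\text{ and }d(\xi,\zeta)<2C_0\delta^{k+m}.
\end{equation}
We first correct $u_r$ so that its derivative in $r$ is a tangential divergence. We then average at the scale $s_k$ and split the increments into small pieces of mean zero.

\subsection{A corrected function}
The Euclidean Laplacian equals
$$r^{-2}\big(\RR^2+(2n-2)\RR+\dive\nabla_H+T^2\big),$$
and $4R\overline R=\RR^2+T^2$. So the equation $\mathcal Lu=0$ takes the form
\begin{equation}\label{eq}
(1-r^2)\RR^2u+(2n-2)\RR u+\dive\nabla_Hu_r+(1-r^2)T^2u_r=0.
\end{equation}
Define
$$w(r)=\Big(\frac{1-r^2}{r^2}\Big)^{n-1},\qquad\varrho(r)=\frac1{w(r)}\int_r^1w(t)\frac{dt}t,\qquad U_r=u_r+\varrho(r)(\RR u)_r.$$
The function $U_r$ plays the role of the classical expression $u-y\,\partial_yu$ in the half-space. Since $w$ is nonincreasing, $0\le\varrho(r)\le\log(1/r)\le2(1-r)$ for $r\ge1/2$. Since $rw'/w=-(2n-2)/(1-r^2)$, we have $1+r\varrho'=(2n-2)\varrho/(1-r^2)$. Now $r\partial_rU_r=(1+r\varrho')\RR u+\varrho\RR^2u$, so \eqref{eq} gives
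\begin{equation}\label{flux}
\partial_rU_r=-\frac{\varrho(r)}r\Big(\frac{\dive\nabla_Hu_r}{1-r^2}+T^2u_r\Big).
\end{equation}

\subsection{Zonal kernels}
Fix a smooth radial function $\phi\ge0$ on $\mathbb C$, compactly supported in the unit disc, with $\phi(0)>0$. For $k\ge1$ let
$$K_k(\zeta,\eta)=\kappa_k\,\phi\big(s_k^{-2}(1-\langle\zeta,\eta\rangle)\big).$$
This kernel is symmetric and vanishes for $d(\zeta,\eta)\ge s_k$. By unitary invariance we can choose $\kappa_k\asymp s_k^{-2n}$ so that its integral in either variable is $1$. We also write $K_k$ for the integral operator. For a function $\psi$ on $\SN$ put $\|\psi\|_{(k)}=\sup|\psi|+\delta^k\Lip(\psi)$, where $\Lip$ refers to the metric $d$.

\begin{lemma}\label{kernel}
Let $\nabla_H$ and $T$ act on the variable $\eta$.
\begin{itemize}
\item[(i)] For each $\eta$, the functions $K_k(\cdot,\eta)$, $\delta^k\nabla_HK_k(\cdot,\eta)$ and $\delta^{2k}TK_k(\cdot,\eta)$ have $\|\cdot\|_{(k)}\lesssim\delta^{-2nk}$. The last two have integral zero.
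\item[(ii)] The function $H(\eta,\xi)=\int_{\SN}K_{k+1}(\zeta,\eta)K_k(\zeta,\xi)\,d\sigma(\zeta)$ is symmetric.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $s=s_k$. If $n\ge2$, let $e$ be a unit vector with $\langle e,\eta\rangle=0$; the components of $\nabla_H$ at $\eta$ are the derivatives $\partial_e$ in such directions. Put $x(\zeta)=s^{-2}(1-\langle\zeta,\eta\rangle)$ and $y(\zeta)=s^{-1}\langle\zeta,e\rangle$. With $d\phi_x$ the real differential of $\phi$ at $x$,
$$K_k=\kappa_k\phi(x),\qquad s\,\partial_eK_k=-\kappa_k\,d\phi_x(y),\qquad s^2TK_k=\kappa_k\,d\phi_x\big(i(1-s^2x)\big).$$
For $\zeta,\zeta'\in B(\eta,2s)$ we have $|y(\zeta)-y(\zeta')|\le\sqrt2\,d(\zeta,\zeta')/s$ and
$$|\langle\zeta-\zeta',\eta\rangle|\le|\langle\zeta-\zeta',\zeta'\rangle|+|\zeta-\zeta'||\eta-\zeta'|\le8s\,d(\zeta,\zeta').$$
As $x(\eta)=y(\eta)=0$, both $x$ and $y$ are bounded on $B(\eta,2s)$ and have Lipschitz constants $\lesssim1/s$ there. The three functions vanish outside $B(\eta,s)$, so the bounds hold on all of $\SN$. The integrals vanish by differentiation of $\int K_k(\zeta,\eta)\,d\sigma(\zeta)=1$.

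(ii) By unitary invariance, $H(\eta,\xi)$ depends only on $\langle\eta,\xi\rangle$. The substitution $\zeta\mapsto\overline\zeta$ gives $H(\eta,\xi)=H(\overline\eta,\overline\xi)$. Finally, $\langle\overline\eta,\overline\xi\rangle=\langle\xi,\eta\rangle$.
\end{proof}

\subsection{Decomposition of the increments}
For $k\ge1$ put $F_k=K_kU_{r_k}$. By \eqref{inside}, \eqref{polar} and the bound on $\varrho$,
\begin{equation}\label{close}
|F_k(\zeta)-u(r_k\zeta)|\lesssim G_k(\zeta).
\end{equation}

\begin{lemma}\label{atoms}
For $k\ge1$ we can write $F_{k+1}-F_k=\sum_\tau a^\tau_k$, where for every $Q\in\DD^\tau_{k+m}$,
$$\int_Qa^\tau_k\,d\sigma=0,\qquad\|a^\tau_k\chi_Q\|_{(k)}\lesssim\inf_QG_k.$$
\end{lemma}

\begin{proof}
Write
$$F_{k+1}-F_k=K_{k+1}(U_{r_{k+1}}-U_{r_k})+\varrho(r_k)(K_{k+1}-K_k)(\RR u)_{r_k}+(K_{k+1}-K_k)u_{r_k}.$$
We claim that these three terms equal $\int_{\SN}a^{(i)}_\eta(\zeta)\,d\sigma(\eta)$, $i=1,2,3$, where
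\begin{align*}
a^{(1)}_\eta(\zeta)&=\int_{r_k}^{r_{k+1}}\frac{\varrho(r)}r\Big(\frac{\nabla_HK_{k+1}(\zeta,\eta)\cdot\nabla_Hu_r(\eta)}{1-r^2}+TK_{k+1}(\zeta,\eta)\,Tu_r(\eta)\Big)dr,\\
a^{(2)}_\eta(\zeta)&=\varrho(r_k)\big(K_{k+1}(\zeta,\eta)-K_k(\zeta,\eta)\big)\RR u(r_k\eta),\\
a^{(3)}_\eta(\zeta)&=\frac12\int_{\SN}Z(\zeta;\eta,\xi)\big(u(r_k\eta)-u(r_k\xi)\big)\,d\sigma(\xi),
\end{align*}
and
$$Z(\zeta;\eta,\xi)=K_{k+1}(\zeta,\eta)K_k(\zeta,\xi)-K_k(\zeta,\eta)K_{k+1}(\zeta,\xi).$$
For $i=1$ this is \eqref{flux} and an integration by parts on $\SN$. For $i=2$ it is the definition. For $i=3$, each of the two terms of $Z$ contributes $\frac12(K_{k+1}-K_k)u_{r_k}(\zeta)$, because the kernels have integral $1$.

Let $a_\eta=a^{(1)}_\eta+a^{(2)}_\eta+a^{(3)}_\eta$. This function vanishes outside $B(\eta,s_k)$, and it has integral zero by Lemma \ref{kernel}. Suppose that $B(\eta,2s_k)\subset Q\in\DD^\tau_{k+m}$, and put $b=\inf_QG_k$. By \eqref{inside} and \eqref{polar}, for $r_k\le r\le r_{k+1}$ and $\xi\in Q$,
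$$\delta^k|\nabla_Hu_r(\eta)|+\delta^{2k}\big(|Tu_r(\eta)|+|\RR u(r\eta)|\big)+|u(r_k\eta)-u(r_k\xi)|\lesssim b.$$
In this range $\varrho(r)\lesssim\delta^{2k}\asymp1-r^2$, and $r_{k+1}-r_k\le\delta^{2k}$. Moreover $\|Z(\cdot;\eta,\xi)\|_{(k)}\lesssim\delta^{-4nk}$, and $Z=0$ unless $\xi\in B(\eta,2s_k)$. Together with Lemma \ref{kernel} (i), these bounds yield
\begin{equation}\label{size}
\|a_\eta\|_{(k)}\lesssim\delta^{-2nk}\inf_QG_k.
\end{equation}
By property (c), the finitely many closed sets $\{\eta:B(\eta,2s_k)\subset Q\}$, with $Q\in\DD^\tau_{k+m}$ and $1\le\tau\le\mathscr K$, cover $\SN$. Shrink them to a Borel partition $\{V_{\tau,Q}\}$ of $\SN$, and put
$$a^\tau_k=\sum_{Q\in\DD^\tau_{k+m}}\int_{V_{\tau,Q}}a_\eta\,d\sigma(\eta).$$
The summand indexed by $Q$ vanishes outside $Q$ and has integral zero. It satisfies the stated bound by \eqref{size}, because $\sigma(V_{\tau,Q})\le\sigma(Q)\lesssim\delta^{2nk}$.
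\end{proof}

\begin{proof}[Proof of Lemma \ref{Mart}]
Let $\mathbb E^\tau_l$ denote averaging over the cubes of $\DD^\tau_{l+m}$, and set
$$Y^\tau_l=\mathbb E^\tau_l\sum_{1\le k<l}a^\tau_k.$$
Then $Y^\tau_0=Y^\tau_1=0$, and $(Y_l^\tau)$ is a martingale because $\mathbb E^\tau_la^\tau_l=0$. Let $b^\tau_k$ equal $\inf_QG_k$ on each $Q\in\DD^\tau_{k+m}$. For $k<l$, the oscillation of $a^\tau_k$ on a cube of $\DD^\tau_{l+m}$ is $\lesssim\delta^{l-k}b^\tau_k$. Hence
\begin{equation}\label{err}
\Big|Y^\tau_l-\sum_{1\le k<l}a^\tau_k\Big|\lesssim\sum_{1\le k<l}\delta^{l-k}b^\tau_k.
\end{equation}
Since $|a^\tau_l|\lesssim b^\tau_l$, it follows that
$$|Y^\tau_{l+1}-Y^\tau_l|\le q^\tau_l:=C\sum_{1\le k\le l}\delta^{l-k}b^\tau_k.$$
The function $q^\tau_l$ is $\DD^\tau_{l+m}$-measurable. As $b^\tau_k\le G_k$, Young's inequality and Proposition \ref{rad} give the first assertion.

Let $z\in\Gamma_l(\zeta)$. If $l=0$, then $|u(z)-u(0)|\le G_0(\zeta)$. If $l\ge1$, then \eqref{close} gives
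$$|u(z)-F_l(\zeta)|\lesssim G_l(\zeta),\qquad|F_1(\zeta)-u(0)|\lesssim G_0(\zeta)+G_1(\zeta),$$
while $|F_l-F_1-\sum_\tau Y^\tau_l|\lesssim\sup_kG_k$ by Lemma \ref{atoms} and \eqref{err}. Proposition \ref{rad} now gives the second assertion.
\end{proof}

\section{Good-$\lambda$ inequalities with Gaussian decay}\label{secgood}
In this section $u$ is M-harmonic and $1<\beta<\alpha<\gamma$.

\subsection{Estimate for the maximal function}
\begin{proposition}\label{good1}
If $u(0)=0$, then $(N_\beta u,S^{\RR}_\alpha u)$ is subgaussian, with constants depending only on $n,\alpha,\beta$.
\end{proposition}

\begin{proof}
The set $\{\zeta:z\in D_\beta(\zeta)\}$ is open for each $z$, so $N_\beta u$ is lower semicontinuous. Let $Q\in\DD_j$ be a Whitney cube of $\{N_\beta u>t\}$, and let $k=\max\{j-m,0\}$ with $m$ as in \eqref{m}. Then
\begin{equation}\label{top}
|u(r_i\zeta)|\le t\qquad(\zeta\in Q,\ 0\le i\le k).
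\end{equation}
For $k=0$ this holds because $u(0)=0$. For $k\ge1$, the point $\zeta'$ of \eqref{whit} satisfies $d(\zeta,\zeta')^2<(\beta-1)\delta^{2k}$, so $r_i\zeta\in D_\beta(\zeta')$ by \eqref{cone}.

Let $\zeta\in Q$ with $N_\beta u(\zeta)>2t$ and $S^{\RR}_\alpha u(\zeta)\le\epsilon t$. Assume $C\epsilon\le1/4$, where $C$ is the constant of Lemma \ref{Mart}. By that lemma and \eqref{top}, the quantity $|\sum_\tau Y^\tau_l(\zeta)|$ exceeds $7t/4$ for some $l$, and it is at most $5t/4$ for $l\le k$. So for some $\tau$, one of the four martingales $X=\pm\operatorname{Re}Y^\tau$, $\pm\operatorname{Im}Y^\tau$ satisfies
\begin{equation}\label{event}
\sup_{l>k}(X_l-X_k)(\zeta)>a:=\frac t{4\mathscr K},\qquad\sum_iq^\tau_i(\zeta)^2\le b^2:=(C\epsilon t)^2.
\end{equation}
We conclude with the martingale argument of \cite{CWW}. For $y>0$, convexity gives
$$\mathbb E^\tau_ie^{y(X_{i+1}-X_i)}\le\cosh(yq^\tau_i)\le e^{(yq^\tau_i)^2/2}.$$
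Therefore $\exp\big(y(X_l-X_k)-\frac{y^2}2\sum_{k\le i<l}(q^\tau_i)^2\big)$, $l\ge k$, is a positive supermartingale starting from $1$ on each $I\in\DD^\tau_{k+m}$. Its maximal inequality, with $y=a/b^2$, shows that \eqref{event} holds on a subset of $I$ of measure at most $e^{-a^2/(2b^2)}\sigma(I)$. Since $k+m\ge j$, the cubes $I$ that meet $Q$ lie in $3B_Q$. Summing over $I$, $X$ and $\tau$ gives \eqref{subg}.
\end{proof}

\subsection{Estimate for the area integral}
Here we adapt the classical sawtooth argument; compare \cite{MU}. Fix $\alpha<\alpha_1<\alpha_2<\gamma$. By \eqref{room}, \eqref{int} and invariance,
\begin{equation}\label{bloch}
|u|+|\tn u|\lesssim N_\gamma u(\zeta)\quad\text{on }D_{\alpha_2}(\zeta).
\end{equation}

\begin{lemma}\label{saw}
Let $b>0$, $E=\{N_\gamma u\le b\}$ and $W=\bigcup_{\zeta\in E}D_{\alpha_1}(\zeta)$. Then for $\xi\in\SN$ and $h>0$,
$$\int_{\{z\in W:\,d(z,\xi)<h\}}|\tn u|^2(1-|z|^2)^nd\lambda_n\lesssim b^2h^{2n}.$$
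\end{lemma}

\begin{proof}
Assume $E\ne\emptyset$. Take Lipschitz functions $\psi_1,\psi_2$ with values in $[0,1]$, such that $\psi_1=1$ on $[0,\alpha_1]$, $\psi_1=0$ on $[\alpha_2,\infty)$, $\psi_2=1$ on $[0,1]$ and $\psi_2=0$ on $[2,\infty)$. For $\iota>0$ let
$$\chi(z)=\psi_1\Big(\frac{d(z,E)^2}{1-|z|^2}\Big)\,\psi_2\Big(\frac{d(z,\xi)^2}{h^2}\Big)\,\psi_2\Big(\frac\iota{1-|z|^2}\Big).$$
This is a Lipschitz function with compact support in $\BN$. By \eqref{bloch}, $|u|+|\tn u|\lesssim b$ where $\chi>0$. Put $\Psi=(1-|z|^2)^n$. A computation gives $\mathcal L\Psi=-n^2\Psi\le0$ and $\tD|u|^2=2|\tn u|^2$, and $|\tn\Psi|\lesssim\Psi$ by \eqref{lip}. Green's formula for the Bergman metric yields
\begin{align*}
2\int\chi\Psi|\tn u|^2d\lambda_n&=\int\chi|u|^2\tD\Psi\,d\lambda_n+\int\big\langle\tn\chi,|u|^2\tn\Psi-\Psi\tn|u|^2\big\rangle\,d\lambda_n\\
&\le Cb^2\int_{\SN}\int_0^1|\tn\chi(r\eta)|\,\frac{dr}{1-r}\,d\sigma(\eta).
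\end{align*}
On the support of $\chi$ we have $1-r\le2h^2$ and $d(\eta,\xi)\le3h$. So it suffices to bound the inner integral by a constant. We differentiate one factor of $\chi$ at a time and use \eqref{lip}.

The gradient of the third factor is bounded and supported where $1-r\asymp\iota$. The gradient of the second is $\lesssim h^{-1}(1-r)^{1/2}$, whose integral against $dr/(1-r)$ over $1-r\le2h^2$ is bounded. The gradient of the first is bounded and supported where $\alpha_1\le d(r\eta,E)^2/(1-r^2)\le\alpha_2$. There
$$\alpha_1(1-r)\le1-r+d(\eta,E)^2,\qquad d(\eta,E)\le\sqrt{1-r}+d(r\eta,E)\lesssim\sqrt{1-r},$$
so $1-r\asymp d(\eta,E)^2$, because $\alpha_1>1$. All three contributions are therefore bounded. Finally let $\iota\to0$.
\end{proof}

Take a Lipschitz function $\psi$ with values in $[0,1]$, equal to $1$ on $[0,\sqrt\alpha]$ and to $0$ on $[\sqrt{\alpha_1},\infty)$. Define
$$\mathcal Au(\zeta)^2=\int_{\BN}\psi\Big(\frac{d(z,\zeta)}{\sqrt{1-|z|^2}}\Big)|\tn u(z)|^2d\lambda_n(z).$$
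Then $S^{\tn}_\alpha u\le\mathcal Au$, and $\mathcal Au$ is lower semicontinuous by Fatou's lemma.

\begin{proposition}\label{good2}
The pair $(\mathcal Au,N_\gamma u)$ is subgaussian, with constants depending only on $n,\alpha,\gamma$.
\end{proposition}

\begin{proof}
Let $Q\in\DD_j$ be a Whitney cube of $\{\mathcal Au>t\}$. Take $E$ and $W$ from Lemma \ref{saw} with $b=\epsilon t$, and put
$$c_I=\int_{W\cap W_I^{\alpha_1}}|\tn u|^2d\lambda_n,\qquad\Sigma=\sum_{I\subset Q}c_I\chi_I.$$
Let $\zeta\in Q\cap E$. The region $|z|\ge r_j$ contributes at most $\Sigma(\zeta)$ to $\mathcal Au(\zeta)^2$. The region $|z|<r_j$ is empty if $j=0$. If $j\ge1$, take $\zeta'$ from \eqref{whit}, so that $|d(z,\zeta)-d(z,\zeta')|\lesssim\delta^j$. By \eqref{bloch} and \eqref{vol}, this region contributes at most
$$\mathcal Au(\zeta')^2+C\sum_{k<j}\delta^{j-k}\int_{D_{\alpha_1}(\zeta)\cap A_k}|\tn u|^2d\lambda_n\le t^2+C\epsilon^2t^2.$$
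Hence, for small $\epsilon$, we have $\Sigma>2t^2$ on $Q\cap E\cap\{\mathcal Au>2t\}$.

By Lemma \ref{saw} and the bounded overlap of the sets $W_I^{\alpha_1}$, we have $\sum_{I\subset I'}c_I\sigma(I)\le L\sigma(I')$ for all $I'\in\DD$, where $L=C\epsilon^2t^2$. Therefore
$$\int_Q\Sigma^l\,d\sigma\le l!\sum_{Q\supset I_1\supset\dots\supset I_l}c_{I_1}\cdots c_{I_l}\sigma(I_l)\le l!\,L^l\sigma(Q),\qquad l\ge1.$$
Thus $\int_Qe^{\Sigma/(2L)}d\sigma\le2\sigma(Q)$, and Chebyshev's inequality gives \eqref{subg}.
\end{proof}

\section{Sparse bounds for holomorphic functions}\label{secsparse}
In this section $1<p<\infty$, $\omega\in A_p$ and $f\in H^p_\omega$. For $Q\in\DD_j$ define
$$\psi_Q(z)=\Big(\frac{\delta^{2j}}{1-r_j\langle z,\zeta_Q\rangle}\Big)^{4n},\qquad\Lambda_Q=\Big(\frac1{\sigma(Q)}\int_{\SN}|f_*\psi_Q|^{1/2}d\sigma\Big)^2.$$
Note that $f\psi_Q\in H^{1/2}$, and that
\begin{equation}\label{mult}
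|1/\psi_Q(z)|+\delta^{2j}|D(1/\psi_Q)(z)|\lesssim1\quad\text{if }d(z,\zeta_Q)\lesssim\delta^j.
\end{equation}

\begin{lemma}\label{dom}
Let $\alpha>1/2$ and $g\in BMOA$. There are sparse families $\mathcal S_1,\mathcal S_2$ such that for a.e.\ $\zeta\in\SN$,
$$S^R_\alpha f(\zeta)^2\lesssim\sum_{Q\in\mathcal S_1}\Lambda_Q^2\chi_Q(\zeta),\qquad
\sup_{0<r<1}|J_gf(r\zeta)|\lesssim\|g\|_{\mathrm{BMO}}\sum_{Q\in\mathcal S_2}\Lambda_Q\chi_Q(\zeta).$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{SP} twice. First let
$$\Phi(I,Q)=\sum_{I\subset I'\subset Q}\int_{W^\alpha_{I'}}(1-|z|^2)^2|Rf|^2d\lambda_n.$$
This is subadditive in the sense of that lemma, and $(S^R_\alpha f)^2\le\Phi_{\SN}$. For $\zeta\in Q\in\DD_j$, the value $\Phi_Q(\zeta)$ is at most the integral of the same integrand over $D_{\alpha^*}(\zeta)\cap\{|z|\ge r_j\}$. On this set, \eqref{mult} gives $|Rf|\lesssim|R(f\psi_Q)|+\delta^{-2j}|f\psi_Q|$. By \eqref{vol},
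$$\Phi_Q\lesssim S^R_{\alpha^*}(f\psi_Q)^2+N_{\alpha^*}(f\psi_Q)^2\sum_{k\ge j}\delta^{4(k-j)}.$$
So \eqref{unw} gives $\langle\Phi_Q^{1/4}\rangle_Q^4\lesssim\Lambda_Q^2$, and the first estimate follows.

Next, for $I\in\DD_k$ and $Q\in\DD_j$ with $I\subset Q$, let
$$\Phi(I,Q)=\sup\{|J_gf(r\xi)-J_gf(r_j\xi)|:\xi\in I,\ r_j\le r\le r_k\}.$$
This is subadditive by the triangle inequality. Since $r_0=0$ and $J_gf(0)=0$, we have $\sup_r|J_gf(r\zeta)|\le\Phi_{\SN}(\zeta)$. Put $H=J_g(f\psi_Q)$. Then $RH=\psi_QR(J_gf)$, so
$$J_gf(r\xi)-J_gf(r_j\xi)=\int_{r_j}^r\frac1{\psi_Q(t\xi)}\,\frac d{dt}H(t\xi)\,dt.$$
Integrate by parts, and use \eqref{mult} and $r-r_j\le\delta^{2j}$. With $\gamma=1+4C_0^2$, we get from \eqref{cone} that
$$\Phi(I,Q)\lesssim\sup\{|H(t\xi)|:\xi\in I,\ t\le r_k\}\le N_\gamma H(\zeta)\quad\text{for every }\zeta\in I.$$
Thus $\Phi_Q\lesssim N_\gamma H$ on $Q$. By \eqref{unw} and Theorem B on $H^{1/2}$, we obtain $\langle\Phi_Q^{1/2}\rangle_Q^2\lesssim\|g\|_{\mathrm{BMO}}\Lambda_Q$. This gives the second estimate.
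\end{proof}

\begin{lemma}\label{wsp}
Let $\mathcal S$ be sparse and $s\in\{1,2\}$. Then
$$\Big\|\Big(\sum_{Q\in\mathcal S}\Lambda_Q^s\chi_Q\Big)^{1/s}\Big\|_{L^p_\omega}\lesssim[\omega]_{A_p}^{\max\{1/s,1/p\}}\|f_*\|_{L^p_\omega}.$$
\end{lemma}

\begin{proof}
For $Q\in\DD_j$ and $\zeta\in\SN$ we have $|\psi_Q(\zeta)|^{1/2}\lesssim(1+\delta^{-j}d(\zeta,\zeta_Q))^{-4n}$. Also $\sigma(2^iB_Q)\lesssim2^{2ni}\sigma(Q)$ for $i\ge0$. Hence
$$\Lambda_Q^{1/2}\lesssim\sum_{i\ge0}2^{-2ni}\langle|f_*|^{1/2}\rangle_{2^iB_Q},\qquad\langle\omega\rangle_Q\lesssim2^{2ni}\langle\omega\rangle_{2^iB_Q}.$$
Put $h=(|f_*|^p\omega)^{1/(p+1)}$. For any ball $B$, H\"older's inequality with exponents $2p/(p+1)$ and $2p/(p-1)$ gives
$$\langle|f_*|^{1/2}\rangle_B^{2p}\langle\omega\rangle_B\le\langle h\rangle_B^{p+1}\langle\omega^{-1/(p-1)}\rangle_B^{p-1}\langle\omega\rangle_B\le[\omega]_{A_p}\langle h\rangle_B^{p+1}.$$
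Since $\sum_i2^{-2ni}2^{ni/p}<\infty$, these estimates imply $\Lambda_Q^p\langle\omega\rangle_Q\lesssim[\omega]_{A_p}\inf_Q(Mh)^{p+1}$. By sparseness and the boundedness of $M$ on $L^{p+1}$,
\begin{equation}\label{ellp}
\sum_{Q\in\mathcal S}\Lambda_Q^p\,\omega(Q)\lesssim[\omega]_{A_p}\int_{\SN}(Mh)^{p+1}d\sigma\lesssim[\omega]_{A_p}\|f_*\|_{L^p_\omega}^p.
\end{equation}
If $p\le s$, this proves the lemma, because $\|\cdot\|_{\ell^s}\le\|\cdot\|_{\ell^p}$.

Suppose that $q=p/s>1$, and let $q'$ be the conjugate exponent. By \eqref{rev} and sparseness, every $I\in\DD$ satisfies
$$\sum_{Q\in\mathcal S,\,Q\subset I}\omega(Q)\lesssim[\omega]_{A_p}\int_{\SN}M(\omega^{1/2}\chi_I)^2d\sigma\lesssim[\omega]_{A_p}\omega(I).$$
Let $\phi\ge0$ have norm one in $L^{q'}_\omega$, and put $\phi_Q=\omega(Q)^{-1}\int_Q\phi\,\omega\,d\sigma$. The dyadic Carleson embedding theorem gives $\sum_{\mathcal S}\phi_Q^{q'}\omega(Q)\lesssim[\omega]_{A_p}$. By H\"older's inequality and \eqref{ellp},
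$$\sum_{Q\in\mathcal S}\Lambda_Q^s\phi_Q\,\omega(Q)\lesssim[\omega]_{A_p}^{1/q}\|f_*\|_{L^p_\omega}^s[\omega]_{A_p}^{1/q'}=[\omega]_{A_p}\|f_*\|_{L^p_\omega}^s.$$
Take the supremum over $\phi$ and then the $s$-th root.
\end{proof}

\section{Proofs of Theorem \ref{Main1}, Corollary \ref{Mcor}, Theorem \ref{Main2} and Theorem \ref{Main3}}\label{secproofs}
\subsection{The inequalities}
Theorem \ref{Main1} (i) follows from Proposition \ref{good2} and Lemma \ref{GL}, and Theorem \ref{Main1} (ii) from Proposition \ref{good1} and Lemma \ref{GL}.

Now let $\alpha>1$ and $\beta=(1+\alpha)/2$, so that $|u(r\zeta)|\le N_\beta u(\zeta)$ for all $r$. If $f\in L^1$, then $P[f]$ has radial limit $f$ almost everywhere. Hence Corollary \ref{Mcor} follows from Theorem \ref{Main1} (ii) and \eqref{infty}. So does Theorem \ref{Main2} (ii), because $\RR f=Rf$ for holomorphic $f$.

Theorem \ref{Main2} (i) and Theorem \ref{Main3} follow from Lemma \ref{dom} and Lemma \ref{wsp}, with $s=2$ and $s=1$ respectively, since $\|f_*\|_{L^p_\omega}\le\|f\|_{H^p_\omega}$. It remains to prove optimality.

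\subsection{Optimality of the exponents $1/2$ and $1$}
Let $0<p<\infty$ and $e_1=(1,0,\dots,0)$. For small $\kappa>0$ put
$$\omega(\zeta)=|1-\zeta_1|^{\kappa-n},\qquad\ell(\zeta)=\log\frac4{|1-\zeta_1|}.$$
Decompose $\SN$ into annuli about $e_1$ whose radii have a large fixed ratio. For fixed $s\ge0$ and a fixed neighborhood $V$ of $e_1$, this gives
\begin{equation}\label{moment}
\int_V\ell^s\omega\,d\sigma\asymp\int_{\SN}\ell^s\omega\,d\sigma\asymp\kappa^{-s-1},\qquad\omega(B(e_1,h))\lesssim h^{2\kappa}/\kappa.
\end{equation}
Let $B=B(\xi,h)$ with $h\le2$. If $d(\xi,e_1)\ge2h$, then $\omega$ is comparable to a constant on $B$. Otherwise $B\subset B(e_1,3h)$, and $\langle\omega\rangle_B\lesssim\kappa^{-1}\inf_B\omega$. Hence $[\omega]_\infty\lesssim[\omega]_{A_q}\lesssim1/\kappa$ for all $q>1$.

Consider
$$f_1(z)=-\log(1-z_1),\qquad f_2=e^{if_1}.$$
The imaginary part of $f_1$ is bounded, so $f_1\in BMOA$ and $|f_2|\asymp1$. Also $f_1(0)=0$ and $f_1=P[(f_1)_*]$. For $z\in D_\alpha(\zeta)$ the triangle inequality gives $|1-z_1|\asymp(1-|z|)+|1-\zeta_1|$. Moreover,
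$$|\tn f_1(z)|^2\lesssim\frac{1-|z|}{|1-z_1|},\qquad|Rf_2(z)|\asymp\frac{|z_1|}{|1-z_1|}.$$
Summing over the layers by means of \eqref{vol}, we get $(S^{\tn}_\alpha f_1)^2\lesssim\ell$ on $\SN$ and $(S^R_\alpha f_2)^2\gtrsim\ell$ near $e_1$. Near $e_1$ we also have $|(f_1)_*|\gtrsim\ell$. By \eqref{moment},
$$\frac{\|(f_1)_*\|_{L^p_\omega}}{\|S^{\tn}_\alpha f_1\|_{L^p_\omega}}\gtrsim\kappa^{-1/2},\qquad
\frac{\|S^R_\alpha f_2\|_{L^p_\omega}}{\|1\|_{L^p_\omega}}\gtrsim\kappa^{-1/2},\qquad
\frac{\|(f_1)_*\|_{L^p_\omega}}{\|1\|_{L^p_\omega}}\gtrsim\kappa^{-1}.$$
Let $\kappa\to0$ and recall \eqref{order}. The first quotient proves optimality in Theorem \ref{Main1} (ii), Corollary \ref{Mcor} and Theorem \ref{Main2} (ii). Since $f_2$ is bounded, the second proves optimality in Theorem \ref{Main1} (i), and in Theorem \ref{Main2} (i) for $p\ge2$. Since $J_{f_1}1=f_1$, the third proves optimality in Theorem \ref{Main3}.

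\subsection{Optimality of the exponent $1/p$}
The idea is to put a large weight near boundary zeros of high order. The norm of $H^p_\omega$ involves every radius, so we use many zeros at widely separated scales.

Fix an integer $\nu>n/p$; the constants below may depend on $\nu$. Let $\phi(x)=x^\nu(1+x)^{-2\nu}$. For $\operatorname{Re}x\ge0$,
$$|\phi(x)|\le\min\{|x|,1/|x|\}^\nu,\qquad\phi'(x)=\nu x^{\nu-1}(1-x)(1+x)^{-2\nu-1}.$$
Let $L$ be a large integer and $\rho=L^{-1/(\nu p)}$. Choose disjoint balls $B_1,\dots,B_L$ in $\SN$, with centers $\xi_j$. For $0<t<\rho^2$ define
$$x_j(z)=t^{-j}(1-\langle z,\xi_j\rangle),\qquad h_j=t^{-jn/p}\phi(x_j),\qquad f=\sum_{j=1}^Lh_j.$$
Let $E_j=\{\zeta\in\SN:|x_j(\zeta)|<\rho\}$, so that $\sigma(E_j)\asymp\rho^nt^{jn}$. Let $\omega=L$ on $\bigcup E_j$ and $\omega=1$ elsewhere. Then $[\omega]_{A_p}\le L$.

Since $\nu p>n$, we have $\|h_j\|_{H^p}\lesssim1$. For the same reason, $h_j$ and $Rh_j$ tend to zero as $t\to0$, uniformly outside $V_j=\{r\zeta:1/2<r\le1,\ \zeta\in B_j\}$. From now on $t$ is small in terms of $L$, so that $E_j\subset B_j$ and $|h_j|+|Rh_j|\le1/L$ outside $V_j$. Then $|f|\le1+\max_j|h_j|$, and $|f(r\zeta)|\le1+|h_j(r\zeta)|$ for $\zeta\in E_j$. Therefore
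$$\int_{\SN}|f(r\zeta)|^p\omega\,d\sigma\lesssim L+L\sum_{j=1}^L\sup_{\zeta\in E_j}|\phi(x_j(r\zeta))|^p.$$
For $\zeta\in E_j$ we have $t^{-j}(1-r)\le|x_j(r\zeta)|\le t^{-j}(1-r)+\rho$. So the $j$-th supremum is $\lesssim\rho^{\nu p}=1/L$ unless $\rho\le t^{-j}(1-r)\le1/\rho$. As $t<\rho^2$, for each $r$ this exception occurs for at most one $j$, and that supremum is at most $1$. Hence $\|f\|_{H^p_\omega}^p\lesssim L$.

Now let $\zeta\in E_j$ and $z\in D_\alpha(\zeta)$ with $2t^j\le1-|z|\le4t^j$. Then $2\le|x_j(z)|\lesssim1$, so $|\phi'(x_j(z))|\gtrsim1$. For small $t$ we also have $z\in V_j$ and $|\langle z,\xi_j\rangle|\ge1/2$, and thus $(1-|z|^2)|Rf(z)|\gtrsim t^{-jn/p}$. The lower bound in \eqref{vol} gives $S^R_\alpha f\gtrsim t^{-jn/p}$ on $E_j$. Consequently $\|S^R_\alpha f\|_{L^p_\omega}^p\gtrsim L^2\rho^n$, and
$$\frac{\|S^R_\alpha f\|_{L^p_\omega}}{\|f\|_{H^p_\omega}}\gtrsim L^{\frac1p\left(1-\frac n{\nu p}\right)}.$$
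Letting $L\to\infty$ and then $\nu\to\infty$, we see that no exponent smaller than $1/p$ is possible in Theorem \ref{Main2} (i). This completes all the proofs. \qed

\end{document}
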